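\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[mathscr]{euscript}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\Mac}{\ms M_{\rm ac}}

\begin{document}

\title[A saddle point proof for the quasi-potential]{A saddle point
proof of the formula for the quasi-potential of symmetric exclusion
processes in weak contact with reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bouley, Erignoux and Landim proved that the quasi-potential of the
one-dimensional symmetric exclusion process weakly coupled to two
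reservoirs is the functional found by Derrida, Hirschberg and Sadhu.
We give a short, self-contained proof of this theorem, for all density
profiles. A factorization of the action shows that an explicit
trajectory, paired with an explicit external field, is a critical
point. The action is convex in the trajectory and concave in the
field, so this pair is a saddle point, and the two saddle point
inequalities are the lower and the upper bound for the
quasi-potential. Nothing is assumed about the dynamical rate function
beyond its definition.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

For a diffusive system driven by reservoirs, the role of the free
energy is taken by the quasi-potential: the least cost at which the
dynamics can build a given density profile out of the stationary one
\cite{BDGJL2002}. It is the value of an infinite-dimensional control
problem, and it is known explicitly in few cases. The best known is the
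symmetric exclusion process on an interval, for which Derrida, Lebowitz
and Speer \cite{DLS2002} obtained a non-local formula from the matrix
representation of the steady state. Bertini, De Sole, Gabrielli,
Jona-Lasinio and Landim recovered this formula from the control problem
in \cite{BDGJL2002}, and made the argument rigorous in
\cite{BDGJL2003}.

This note concerns the same process when the exchange of particles with
the reservoirs is slow. The density then evolves according to
\cite{BMNS2017}
\begin{equation}
\label{hydro}
\partial_t u = \Delta u\;, \qquad
\nabla u_t(0) = \frac{u_t(0)-\alpha}{A}\;, \qquad
\nabla u_t(1) = \frac{\beta-u_t(1)}{B}\;,
\end{equation}
where $\alpha$, $\beta$ are the densities of the reservoirs and $A$,
$B$ measure the slowness of the exchange. Derrida, Hirschberg and Sadhu
\cite{DHS2021} computed the steady state large deviations functional
$S$ of this model. Bouley, Erignoux and Landim \cite{BEL2021} proved
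that $S$ is equal to the quasi-potential $V$.

The proof in \cite{BEL2021} adapts that of \cite{BDGJL2003}, and treats
the two inequalities by different means. For $V\ge S$, a trajectory $u$
is tested against the field $(\delta S/\delta\gamma)(u_t)$. This
requires a theorem from \cite{FGLN2022}, by which every trajectory is a
limit of smooth ones with converging costs, and the differentiability
in time of the solution to a non-linear boundary value problem with
datum $u_t$. For $V\le S$, one checks by direct computation that a
candidate path solves the adjoint hydrodynamic equation. One then
invokes three more results of \cite{FGLN2022}: a representation of the
rate function, its lower semicontinuity, and the well-posedness of a
perturbed hydrodynamic equation.

We give a proof which needs none of these steps. Its main point is that
all trajectories with a given endpoint can be tested against the
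\emph{same} smooth fields, those attached to candidate optimal paths.
Convexity of the action in the trajectory does the rest, so that no
trajectory has to be regularized. The same saddle point structure gives
the cost of the candidate path. Apart from elementary calculus, we use
only the eigenfunction expansion of the heat equation and the maximum
principle.

Several ingredients are due to others. The candidate path comes from
\cite{BDGJL2002}, and from \cite{BEL2021} for Robin boundary
conditions. The concavity used in Section \ref{sec-EL} is exploited in
\cite{BDGJL2003, BEL2021}. The variables of Lemma \ref{l-factor} are
those of Tailleur, Kurchan and Lecomte \cite{TKL2007}, and the bulk
terms in that lemma are a rearrangement of their computation. Saha and
Sadhu \cite{SS2024} used the same substitution for the present model,
and verified that the candidate path solves Hamilton's equations. These
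two derivations are formal, and proceed by exhibiting a critical point
of the action. That Hamilton's equations are sufficient for optimality
when the Hamiltonian is concave-convex is a classical principle of
control theory \cite{M1966, R1970}, and the convexity of the rate
function is known \cite{FGLN2022}. What we add is the factorization of
the boundary terms, the use of this principle in place of the theory of
the rate function, and a proof by log-concavity that the candidate path
stays in $(0,1)$ for every final profile.

\section{Notation and Results}
\label{sec-results}

Fix $0<\alpha\le\beta<1$ and $A$, $B>0$. We write $\<\cdot,\cdot\>$ for
the scalar product of $L^2=L^2([0,1])$, $\mc H^k$ for the Sobolev spaces
on $[0,1]$, $u_t$ for $u(t,\cdot)$, and $[X_t]_a^b$ for $X_b-X_a$. Let
\begin{equation*}
\sigma(r)=r(1-r)\;, \quad \Phi(r)=\log\frac{r}{1-r}\;, \quad
p_0(f)=\frac{f(0)-\alpha}{A}\;, \quad p_1(f)=\frac{\beta-f(1)}{B}\;.
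\end{equation*}
The boundary conditions in \eqref{hydro} read $\nabla u_t(i)=p_i(u_t)$,
$i=0,1$. The stationary profile $\bar\rho$ is the affine function with
$\bar\rho(-A)=\alpha$ and $\bar\rho(1+B)=\beta$. The set $\Mac$ of
density profiles consists of the measurable functions
$\gamma:[0,1]\to[0,1]$, with the topology of weak convergence.

\smallskip\noindent{\bf Dynamical large deviations.} The energy of a
path $u$ in the Skorohod space $D([a,b],\Mac)$ is
\begin{equation*}
\mc Q(u) = \sup_G \int_a^b \Big\{ \<u_t,\nabla G_t\>
- \frac12 \<\sigma(u_t),G_t^2\> \Big\}\, dt\;,
\end{equation*}
where $G$ runs over the smooth functions with compact support in
$[a,b]\times(0,1)$. We call $u$ \emph{admissible} if $\mc Q(u)<\infty$.
By Riesz' theorem, admissible paths belong to $L^2([a,b];\mc H^1)$.
Conversely, if $u_t$ is $C^1$ with values in $(0,1)$ for almost every
$t$, integration by parts and Young's inequality give
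\begin{equation}
\label{energy}
\mc Q(u) \le \frac12 \int_a^b\!\!\int_0^1
\frac{(\nabla u)^2}{\sigma(u)}\, dx\, dt\;.
\end{equation}

The Hamiltonian is
\begin{gather*}
\ms H(f,H) = -\<\nabla f,\nabla H\> + \<\sigma(f),(\nabla H)^2\>
+ \mf b_{\alpha,A}(f(0),H(0)) + \mf b_{\beta,B}(f(1),H(1))\;, \\
\mf b_{\varrho,D}(r,M) = \frac1D \big\{ (1-r)\,\varrho\,(e^M-1)
+ r\,(1-\varrho)\,(e^{-M}-1) \big\}\;.
\end{gather*}
For $u$ admissible and $H\in C^{1,2}([a,b]\times[0,1])$, the action and
the rate function are
\begin{gather*}
J_{[a,b]}(u,H) = \big[\<u_t,H_t\>\big]_a^b
- \int_a^b \big\{ \<u_t,\partial_tH_t\> + \ms H(u_t,H_t) \big\}\, dt\;, \\
I_{[a,b]}(u) = \sup_H J_{[a,b]}(u,H)\;.
\end{gather*}
The cost of any other path is infinite. It is shown in \cite{FGLN2022}
that $I$ governs the large deviations of the empirical density. This
motivates the problem, but is not used below.

\smallskip\noindent{\bf The quasi-potential.} For $\gamma\in\Mac$, let
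\begin{equation*}
V(\gamma) = \inf\big\{ I_{[0,T]}(u) : T>0\,,\ u \text{ admissible}\,,\
u_0=\bar\rho\,,\ u_T=\gamma \big\}\;.
\end{equation*}
For $F$ with values in $(0,1)$, the relative entropy is
\begin{equation*}
\ms K(\gamma,F) = \int_0^1 \Big\{ \gamma\log\frac{\gamma}{F}
+ (1-\gamma)\log\frac{1-\gamma}{1-F} \Big\}\, dx\;.
\end{equation*}
If $\alpha<\beta$, let $\mc F$ be the set of $F\in C^1([0,1])$ such
that $\alpha<F<\beta$ and $\nabla F>0$ on $[0,1]$, and set
\begin{gather*}
\ms E(F) = \int_0^1 \log\frac{\nabla F}{\beta-\alpha}\, dx
+ A\log\frac{p_0(F)}{\beta-\alpha} + B\log\frac{p_1(F)}{\beta-\alpha}\;,
\qquad \ms G = \ms K+\ms E\;, \\
S_0(\gamma) = \sup_{F\in\mc F}\ms G(\gamma,F)\;, \qquad
S(\gamma) = S_0(\gamma)-S_0(\bar\rho)\;.
\end{gather*}
If $\alpha=\beta$, set $S(\gamma)=\ms K(\gamma,\alpha)$.

\smallskip\noindent{\bf Main results.} Consider the boundary value
problem
\begin{equation}
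\label{EL}
\Delta F = (\gamma-F)\,\frac{(\nabla F)^2}{\sigma(F)}\;, \qquad
\nabla F(i)=p_i(F)\;, \quad i=0,1\;.
\end{equation}
By a solution we mean an element of $\mc F$ with Lipschitz derivative
which satisfies the boundary conditions, and the differential equation
almost everywhere.

\begin{theorem}
\label{t-S}
Let $\alpha<\beta$. For every $\gamma\in\Mac$, problem \eqref{EL} has
exactly one solution $F(\gamma)$, and
$S_0(\gamma)=\ms G(\gamma,F(\gamma))$. The functional $S$ is
non-negative, bounded, convex and lower semicontinuous.
\end{theorem}

\begin{theorem}
\label{t-main}
Let $\alpha\le\beta$. Then $V(\gamma)=S(\gamma)$ for every
$\gamma\in\Mac$.
\end{theorem}

These statements are Theorems 2.4, 2.6, 5.2 and Remark 2.8 of
\cite{BEL2021}. The equation of the optimal trajectory obtained there
is recovered in Remark \ref{r-adjoint}.

Section \ref{sec-sketch} outlines the argument, and Section
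\ref{sec-rate} contains two lemmas on the action. Theorem \ref{t-S} is
proved in Section \ref{sec-EL} and Theorem \ref{t-main} in Section
\ref{sec-qp}. The appendix collects the standard facts on the heat
equation that we use. We assume that $\alpha<\beta$ in Sections
\ref{sec-sketch}, \ref{sec-EL} and \ref{sec-qp}, except in Subsection
\ref{ss-eq}.

\section{Sketch of the proof of Theorem \ref{t-main}}
\label{sec-sketch}

Fix $\gamma\in\Mac$, and let $F_t$ be the solution to \eqref{hydro}
starting from $F(\gamma)$. Define
\begin{equation}
\label{def-v}
v_t = F_t + \sigma(F_t)\,\frac{\Delta F_t}{(\nabla F_t)^2}\;, \qquad
w_t = v_{-t}\;, \qquad \Gamma_t = \Phi(v_{-t})-\Phi(F_{-t})\;.
\end{equation}
The path $w$ leaves $\bar\rho$ at time $-\infty$ and reaches $\gamma$
at time $0$. It takes values in $[0,1]$ exactly when $F_t$ and $1-F_t$
are log-concave, and the heat flow preserves this property.

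Write a general field as $H=\Phi(u)-\Phi(G)$. In the variables $(u,G)$,
the action is the increment of $\ms G(u_t,G_t)$ plus the integral of
three products of two factors, one in the bulk and one at each
boundary. All six factors vanish at $(w,\Gamma)$. Thus $(w,\Gamma)$ is
a critical point of the action, and its value is the increment of $S$.

The action is concave in $H$ and convex in $u$. Ignoring for the moment
the two ends of the time interval $(-\infty,0]$, we obtain
\begin{equation*}
J(w,H) \;\le\; J(w,\Gamma) = S(\gamma) \;\le\; J(u,\Gamma)
\end{equation*}
for every field $H$ and every path $u$ from $\bar\rho$ to $\gamma$. The
first inequality gives $V\le S$, and the second gives $V\ge S$.

\section{The dynamical rate function}
\label{sec-rate}

The functionals $\mc Q$ and $I$ are invariant under time translations.
They are subadditive under concatenation of paths, because the
expressions being maximized are additive in time, and the restriction
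of a test function to a subinterval is a test function. If $u$ is $C^1$
in time, then
\begin{equation}
\label{J-smooth}
J_{[a,b]}(u,H) = \int_a^b \big\{ \<\partial_tu_t,H_t\>
- \ms H(u_t,H_t) \big\}\, dt\;.
\end{equation}

Let $w$, $\Gamma$ be any smooth functions on $[a,b]\times[0,1]$ with
$0<w<1$. We say that $(w,\Gamma)$ is \emph{critical} on $[a,b]$ if, for
all smooth $z$ and $h$,
\begin{equation}
\label{critical}
\frac{d}{d\epsilon}\, J_{[a,b]}(w+\epsilon z,\Gamma+\epsilon h)
\Big|_{\epsilon=0} = \big[\<z_t,\Gamma_t\>\big]_a^b\;.
\end{equation}

\begin{lemma}
\label{l-saddle}
Let $(w,\Gamma)$ be critical on $[a,b]$. For every $H\in C^{1,2}$ and
every admissible path $u$,
\begin{gather}
\label{saddle-H}
J_{[a,b]}(w,H) + \int_a^b
\big\<\sigma(w_t),(\nabla H_t-\nabla\Gamma_t)^2\big\>\, dt
\;\le\; J_{[a,b]}(w,\Gamma)\;, \\
\label{saddle-u}
J_{[a,b]}(u,\Gamma) \;\ge\; J_{[a,b]}(w,\Gamma)
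+ \big[\<u_t-w_t,\Gamma_t\>\big]_a^b\;.
\end{gather}
\end{lemma}

\begin{proof}
By density, it suffices to prove \eqref{saddle-H} when $h=H-\Gamma$ is
smooth. Since $\mf b_{\varrho,D}(r,\cdot)$ is convex, the function
\begin{equation*}
\epsilon\mapsto J_{[a,b]}(w,\Gamma+\epsilon h)
+ \epsilon^2\int_a^b\<\sigma(w_t),(\nabla h_t)^2\>\, dt
\end{equation*}
is concave. Its derivative at $0$ vanishes by \eqref{critical}, so its
value at $1$ is at most its value at $0$.

For \eqref{saddle-u}, note that
$\sigma(w+z)=\sigma(w)+(1-2w)z-z^2$ and that
$\mf b_{\varrho,D}(\cdot,M)$ is affine. Hence
\begin{equation*}
J_{[a,b]}(w+z,\Gamma) = J_{[a,b]}(w,\Gamma)
+ \big[\<z_t,\Gamma_t\>\big]_a^b + \ell(z)
+ \int_a^b\<z_t^2,(\nabla\Gamma_t)^2\>\, dt\;,
\end{equation*}
where $\ell(z)$ is a sum of integrals of $z$, $\nabla z$, $z_t(0)$ and
$z_t(1)$ against smooth functions. Thus $\ell$ is a continuous linear
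functional on $L^2([a,b];\mc H^1)$. By \eqref{critical} it vanishes on
smooth functions, and therefore identically. Take $z=u-w$.
\end{proof}

The next lemma concerns paths close to $\bar\rho$. Let
\begin{equation*}
\mc D(f,g) = \<\nabla f,\nabla g\> + A^{-1}f(0)g(0) + B^{-1}f(1)g(1)\;.
\end{equation*}
The norm $\mc D(f,f)^{1/2}$ is equivalent to that of $\mc H^1$. Since
$\nabla\bar\rho=p_0(\bar\rho)=p_1(\bar\rho)$,
\begin{equation}
\label{D-rho}
\mc D(f-\bar\rho,g) = \<\nabla f,\nabla g\> + p_0(f)g(0) - p_1(f)g(1)\;.
\end{equation}

\begin{lemma}
\label{l-segment}
The constant path $\bar\rho$ has zero cost on any time interval. There
are $\delta$, $C>0$ such that, if $\|g\|_{C^1}\le\delta$, the path
$u_t=\bar\rho+tg$, $0\le t\le1$, is admissible and
$I_{[0,1]}(u)\le C\|g\|^2_{C^1}$.
\end{lemma}

\begin{proof}
Let $\delta=\min\{\alpha,1-\beta\}/2$. For $r$, $\varrho$ in
$[\delta,1-\delta]$, the inequalities $e^{\pm M}-1\mp M\ge0$ and
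$e^M+e^{-M}-2\ge M^2$ give
$D\,\mf b_{\varrho,D}(r,M)\ge(\varrho-r)M+\delta^2M^2$. By
\eqref{D-rho}, if $\delta\le f\le1-\delta$,
\begin{equation*}
\ms H(f,H) \;\ge\; \delta^2\,\mc D(H,H) - \mc D(f-\bar\rho,H)\;.
\end{equation*}
In particular $\ms H(\bar\rho,\cdot)\ge0$, which proves the first
assertion. The path $u$ is admissible by \eqref{energy}, and the
integrand in \eqref{J-smooth} is at most
\begin{equation*}
\<g,H_t\> + t\,\mc D(g,H_t) - \delta^2\,\mc D(H_t,H_t)\;.
\end{equation*}
By Young's inequality, this is bounded by $C\|g\|^2_{C^1}$.
\end{proof}

\section{The Euler--Lagrange equation}
\label{sec-EL}

Let $F\in\mc F$ have a Lipschitz derivative, and write $p_i=p_i(F)$.
The derivatives of $\ms K$ and $\ms E$ with respect to $F$, in the
direction $f\in C^1([0,1])$, are
\begin{equation}
\label{variation}
\begin{gathered}
\partial_F\ms K\,[f] = -\Big\<\frac{\gamma-F}{\sigma(F)},f\Big\>\;, \\
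\partial_F\ms E\,[f] = \Big\<\frac{\Delta F}{(\nabla F)^2},f\Big\>
+ \sum_{i=0,1}(-1)^i f(i)\Big\{\frac1{p_i}-\frac1{\nabla F(i)}\Big\}\;,
\end{gathered}
\end{equation}
the second one after an integration by parts. Hence every solution to
\eqref{EL} is a critical point of $\ms G(\gamma,\cdot)$.

\begin{proof}[Proof of Theorem \ref{t-S}]
\emph{Existence.} We use a shooting argument. Let $\kappa\ge0$ be a
smooth function on $\bb R$, supported in $(0,1)$ and equal to
$1/\sigma$ on $[\alpha,\beta]$. For $s\ge0$, consider the Cauchy
problem
\begin{equation*}
\Delta F = (\gamma-F)\,\kappa(F)\,(\nabla F)^2\;, \qquad
F(0)=\alpha+As\;, \quad \nabla F(0)=s\;.
\end{equation*}
The right-hand side is measurable in $x$ and locally Lipschitz in
$(F,\nabla F)$, uniformly in $x$. So there is a unique local solution,
and it satisfies
\begin{equation*}
\nabla F(x) = s\,\exp\int_0^x(\gamma-F)\,\kappa(F)\,\nabla F\, dy\;.
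\end{equation*}
Thus $F\equiv\alpha$ if $s=0$, while
$0<\nabla F\le s\exp\int_{\bb R}\kappa$ if $s>0$. The solution is
therefore defined on $[0,1]$, and depends continuously on $s$ by
Gronwall's inequality. The quantity $F(1)+B\,\nabla F(1)$ equals
$\alpha$ at $s=0$ and is at least $\alpha+As$, so it equals $\beta$ for
some $s>0$. For this $s$, $F$ is increasing and
$\alpha<F(0)<F(1)<\beta$. Hence $\kappa(F)=1/\sigma(F)$, and $F$ solves
\eqref{EL}.

\smallskip\noindent\emph{Uniqueness and maximality.} The set $\Phi(\mc F)$
is convex. In the variable $\varphi=\Phi(F)$, and up to terms which do
not depend on $\varphi$, $\ms G(\gamma,F)$ is equal to
\begin{align*}
& \int_0^1\big\{(1-\gamma)\varphi-\log(1+e^\varphi)
+\log\nabla\varphi\big\}\, dx \\
&\qquad + A\log\frac{(1-\alpha)e^{\varphi(0)}-\alpha}{1+e^{\varphi(0)}}
+ B\log\frac{\beta-(1-\beta)e^{\varphi(1)}}{1+e^{\varphi(1)}}\;.
\end{align*}
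For $c$, $d>0$, the functions $\log(ce^y-d)$ and $\log(c-de^y)$ are
concave where they are defined, and $-\log(1+e^y)$ is strictly concave.
So the functional is strictly concave in $\varphi$, and a critical
point is its only maximizer. Therefore \eqref{EL} has only one
solution, and $S_0(\gamma)=\ms G(\gamma,F(\gamma))$.

\smallskip\noindent\emph{Properties of $S$.} Since
$F(\bar\rho)=\bar\rho$, we have $S_0(\bar\rho)=\ms E(\bar\rho)$. The
choice $F=\bar\rho$ gives $S(\gamma)\ge\ms K(\gamma,\bar\rho)\ge0$. On
$\mc F$, $\ms K\le-\log[\alpha(1-\beta)]$, and
$\ms E\le\ms E(\bar\rho)$ by Jensen's inequality, because
$\int_0^1\nabla F\,dx+Ap_0+Bp_1=\beta-\alpha$. So $S$ is bounded.
Finally, each $\ms G(\cdot,F)$ is convex and continuous for the $L^2$
norm, hence weakly lower semicontinuous. Convexity and lower
semicontinuity pass to the supremum.
\end{proof}

\section{The quasi-potential}
\label{sec-qp}

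\subsection{The saddle point}

Fix $\gamma\in\Mac$. Let $P_t$ be the semigroup of the Robin Laplacian
(see the appendix), and let $F_t=\bar\rho+P_t(F(\gamma)-\bar\rho)$.
This is the solution to \eqref{hydro} starting from $F(\gamma)$. Recall
the definition \eqref{def-v} of $v$, $w$ and $\Gamma$.

\begin{lemma}
\label{l-flow}
The functions $F$ and $v$ are smooth on $(0,\infty)\times[0,1]$, and
$\nabla F$ is bounded. Moreover:
\begin{itemize}
\item[(a)] For $t>0$, $F_t\in\mc F$, $0<v_t<1$ and $F_t=F(v_t)$.
\item[(b)] As $t\to0$, $F_t\to F(\gamma)$ in $C^1$, $v_t\to\gamma$ in
$L^2$ and $S(v_t)\to S(\gamma)$. If $\gamma\in C^1([0,1])$, then
$v_t\to\gamma$ uniformly.
\item[(c)] As $t\to\infty$, $F_t$ and $v_t$ converge to $\bar\rho$ in
$C^1$, and $S(v_t)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
We apply the maximum principle, Lemma \ref{l-max}, several times, first
with $k_0=1/A$ and $k_1=1/B$. Applied to $F-\alpha$ and $\beta-F$, it
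gives $\alpha<F_t<\beta$. In particular $\nabla F_t(i)=p_i(F_t)>0$ for
$i=0,1$. By (P3), $\Delta F_t=P_t\Delta F(\gamma)$. Applied to
$\|\Delta F(\gamma)\|_\infty\pm\Delta F$, the lemma shows that
$\Delta F$ is bounded, and so is $\nabla F$.

Let $N=(\nabla F)^2-F\Delta F=-F^2\Delta\log F$. As $t\to0$, by (P3)
and \eqref{EL}, $N_t$ converges in $L^2$ to
$(1-\gamma)(\nabla F_0)^2/(1-F_0)\ge0$. We have
$\nabla N=\nabla F\,\Delta F-F\,\nabla\Delta F$, and
\begin{equation*}
\partial_tN-\Delta N = 2\big\{\nabla F\,\nabla\Delta F-(\Delta F)^2\big\}
= -\frac{2\nabla F}{F}\,\nabla N+\frac{2\Delta F}{F}\,N\;.
\end{equation*}
At $x=0$, $A\nabla F=F-\alpha$ and $A\nabla\Delta F=\Delta F$, so that
$A\nabla N=-\alpha\Delta F$. At $x=1$, $B\nabla F=\beta-F$ and
$B\nabla\Delta F=-\Delta F$, so that $B\nabla N=\beta\Delta F$. Since
$\Delta F=[(\nabla F)^2-N]/F$, with $k_0=\alpha/[AF_t(0)]$ and
$k_1=\beta/[BF_t(1)]$ these relations become
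\begin{equation*}
k_0N-\nabla N=k_0(\nabla F)^2>0 \ \text{ at } x=0\;, \qquad
k_1N+\nabla N=k_1(\nabla F)^2>0 \ \text{ at } x=1\;.
\end{equation*}
By Lemma \ref{l-max}, $N_t>0$ for $t>0$. Thus $\nabla F_t/F_t$ is
decreasing in $x$. It is positive at $x=1$, so $\nabla F_t>0$ and
$F_t\in\mc F$. Hence $v$ is well defined and smooth. As
$N=(1-v)(\nabla F)^2/(1-F)$, we get $v_t<1$.

The function $1-F$ solves \eqref{hydro} with $1-\alpha$, $1-\beta$ in
place of $\alpha$, $\beta$. The same argument shows that
$(\nabla F)^2+(1-F)\Delta F=v(\nabla F)^2/F$, which is non-negative at
time $0$, is positive for $t>0$. So $v_t>0$. By the definition of $v$,
$F_t$ solves \eqref{EL} with datum $v_t$. This proves (a).

The limits of $F_t$ and $v_t$ follow from (P1)--(P3) and \eqref{def-v}.
For the uniform convergence, note that if $\gamma\in C^1$, then
$\Delta F(\gamma)\in\mc H^1$ by \eqref{EL}. The limits of $S(v_t)$
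follow from $S_0(v_t)=\ms G(v_t,F_t)$, since $\ms G$ is continuous on
$\Mac\times\mc F$ for the norm of $L^2\times C^1$.
\end{proof}

Log-concavity is well known to be preserved by the Dirichlet heat flow
\cite{BL1976}. The argument above is a version of this fact for the
boundary conditions in \eqref{hydro}. We come to the factorization of
the action.

\begin{lemma}
\label{l-factor}
Let $u$, $G$ be smooth functions on $[a,b]\times[0,1]$ with values in
$(0,1)$. Set $H=\Phi(u)-\Phi(G)$ and $m=(u-G)/\sigma(G)$. Then
\begin{equation}
\label{id-K}
\<\partial_tu,H\>-\ms H(u,H) = \frac{d}{dt}\ms K(u,G)
+ \<m,\partial_tG\> + \mc D(G-\bar\rho,m) + \<m^2,(\nabla G)^2\>\;.
\end{equation}
If, in addition, $G_t\in\mc F$ for all $t$, then
\begin{equation}
\label{id-G}
J_{[a,b]}(u,H) = \big[\ms G(u_t,G_t)\big]_a^b + \int_a^b\ms R_t\, dt\;,
\end{equation}
where, with $p_i=p_i(G_t)$,
\begin{align*}
\ms R ={}& \Big\< m-\frac{\Delta G}{(\nabla G)^2}\,,\;
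\partial_tG+m(\nabla G)^2 \Big\> \\
& + \sum_{i=0,1}(-1)^i\,\big\{p_i-\nabla G(i)\big\}
\Big\{m(i)+\frac{\partial_tG(i)}{p_i\,\nabla G(i)}\Big\}\;.
\end{align*}
\end{lemma}

\begin{proof}
First, $(d/dt)\ms K(u,G)=\<\partial_tu,H\>-\<m,\partial_tG\>$. Next,
$u=G+\sigma(G)m$ and
$\sigma(u)=\sigma(G)\{1+(1-2G)m-\sigma(G)m^2\}$, so that
\begin{equation*}
\sigma(u)\nabla H = \nabla u-\frac{\sigma(u)}{\sigma(G)}\nabla G
= \sigma(G)\,\{\nabla m+m^2\nabla G\}\;.
\end{equation*}
The bulk part of $-\ms H(u,H)$ is therefore
\begin{equation*}
\<\nabla u-\sigma(u)\nabla H,\nabla H\>
= \Big\<\frac{\nabla G}{\sigma(G)},\sigma(u)\nabla H\Big\>
= \<\nabla G,\nabla m\>+\<m^2,(\nabla G)^2\>\;.
\end{equation*}
For the boundary part, $(1-u)(e^H-1)=(1-G)m$ and $u(e^{-H}-1)=-Gm$.
Hence $\mf b_{\varrho,D}(u,H)=(\varrho-G)m/D$, and the boundary part of
$-\ms H(u,H)$ is $p_0m(0)-p_1m(1)$. In view of \eqref{D-rho}, this
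proves \eqref{id-K}.

By \eqref{D-rho} and an integration by parts, and by \eqref{variation},
\begin{align*}
\mc D(G-\bar\rho,m) &= -\<m,\Delta G\>
+ \sum_{i=0,1}(-1)^i\{p_i-\nabla G(i)\}\,m(i)\;, \\
-\frac{d}{dt}\ms E(G) &= -\Big\<\frac{\Delta G}{(\nabla G)^2},\partial_tG\Big\>
+ \sum_{i=0,1}(-1)^i\{p_i-\nabla G(i)\}\,
\frac{\partial_tG(i)}{p_i\,\nabla G(i)}\;.
\end{align*}
Adding $\<m,\partial_tG\>+\<m^2,(\nabla G)^2\>$ to the sum of these two
lines gives $\ms R$. So the right-hand side of \eqref{id-K} is
$(d/dt)\ms G(u,G)+\ms R$, and \eqref{id-G} follows from
\eqref{J-smooth}.
\end{proof}

\begin{proposition}
\label{p-critical}
For all $a<b<0$, the pair $(w,\Gamma)$ is critical on $[a,b]$, and
$J_{[a,b]}(w,\Gamma)=S(w_b)-S(w_a)$.
\end{proposition}

\begin{proof}
Fix smooth functions $z$, $h$. For small $\epsilon$, let
$u^\epsilon=w+\epsilon z$, $H^\epsilon=\Gamma+\epsilon h$, and define
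$G^\epsilon$ by $\Phi(G^\epsilon)=\Phi(u^\epsilon)-H^\epsilon$. This
function is smooth in $(\epsilon,t,x)$, $G^0_t=F_{-t}$, and
$G^\epsilon_t\in\mc F$ for $t\in[a,b]$ and $\epsilon$ small. At
$\epsilon=0$,
\begin{equation*}
m=\frac{\Delta G}{(\nabla G)^2}\;, \qquad \partial_tG=-\Delta G\;,
\qquad p_i=\nabla G(i)\;.
\end{equation*}
Thus both factors of each product in $\ms R$ vanish at $\epsilon=0$,
and $\ms R=O(\epsilon^2)$ uniformly in $t$. Moreover, $G^0_t=F(w_t)$ is
a critical point of $\ms G(w_t,\cdot)$, so that
\begin{equation*}
\ms G(u^\epsilon_t,G^\epsilon_t)
= S_0(w_t)+\epsilon\<z_t,\Gamma_t\>+O(\epsilon^2)\;.
\end{equation*}
By \eqref{id-G},
\begin{equation}
\label{expansion}
J_{[a,b]}(u^\epsilon,H^\epsilon)
= \big[S(w_t)+\epsilon\<z_t,\Gamma_t\>\big]_a^b+O(\epsilon^2)\;,
\end{equation}
which contains both assertions.
\end{proof}

\subsection{Lower bound}

\begin{lemma}
\label{l-lower}
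$V(\gamma)\ge S(\gamma)$ for every $\gamma\in\Mac$.
\end{lemma}

\begin{proof}
Let $u$ be an admissible path from $\bar\rho$ to $\gamma$ on $[0,T]$.
Fix $\phi\in C^1([0,1])$ with $0<\phi<1$, and let $(w,\Gamma)$ be the
pair built from $\phi$. For $b<0$ and $a<b-T$, let $\tilde u$ be the
path on $[a,b]$ which rests at $\bar\rho$ until time $b-T$ and then
follows $u$. Resting is free by Lemma \ref{l-segment}. Hence, by
\eqref{saddle-u} and Proposition \ref{p-critical},
\begin{equation*}
I_{[0,T]}(u) \ge J_{[a,b]}(\tilde u,\Gamma)
\ge S(w_b)-S(w_a)+\<\gamma-w_b,\Gamma_b\>-\<\bar\rho-w_a,\Gamma_a\>\;.
\end{equation*}
Let $a\to-\infty$ and then $b\to0$. By Lemma \ref{l-flow},
\begin{equation}
\label{tangent}
I_{[0,T]}(u) \ge S(\phi)
+ \big\<\gamma-\phi\,,\,\Phi(\phi)-\Phi(F(\phi))\big\>\;.
\end{equation}
Truncating and mollifying $\gamma$, we find $\phi_n\in C^1([0,1])$ with
$1/n\le\phi_n\le1-1/n$ and $\|\phi_n-\gamma\|_{L^1}\le2/n$. Since
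$|\Phi(\phi_n)|\le\log n$ and $\alpha\le F(\phi_n)\le\beta$, the last
term of \eqref{tangent} is $O(n^{-1}\log n)$ for $\phi=\phi_n$. The
lower semicontinuity of $S$ gives $I_{[0,T]}(u)\ge S(\gamma)$.
\end{proof}

\subsection{Upper bound}

\begin{lemma}
\label{l-upper}
$V(\gamma)\le S(\gamma)$ for every $\gamma\in\Mac$.
\end{lemma}

\begin{proof}
Let $(w,\Gamma)$ be the pair built from $\gamma$, and fix $a<0$. By
Lemma \ref{l-flow}, $w$ is continuous from $[a,0]$ to $L^2$ and
$w_0=\gamma$. By \eqref{saddle-H} and Proposition \ref{p-critical}, for
$a<b<0$ and $H\in C^{1,2}([a,0]\times[0,1])$,
\begin{equation}
\label{up}
J_{[a,b]}(w,H) + \int_a^b
\big\<\sigma(w_t),(\nabla H_t-\nabla\Gamma_t)^2\big\>\, dt
\le S(w_b)-S(w_a)\;.
\end{equation}
Take $H=0$. As $J_{[a,b]}(w,0)=0$ and $S$ is bounded,
$\int_a^0\<\sigma(w_t),(\nabla\Gamma_t)^2\>\,dt$ is finite. Now
$\nabla w_t/\sigma(w_t)=\nabla\Gamma_t+\nabla\Phi(F_{-t})$, and the
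last term is bounded. By \eqref{energy}, $w$ is admissible on $[a,0]$.
We may therefore let $b\to0$ in \eqref{up}, for any fixed $H$, to get
\begin{equation}
\label{cost}
I_{[a,0]}(w) \le S(\gamma)-S(w_a) \le S(\gamma)\;.
\end{equation}
For $|a|$ large, Lemma \ref{l-segment} provides a path from $\bar\rho$
to $w_a$. Concatenating it with $w$ yields
$V(\gamma)\le S(\gamma)+C\|w_a-\bar\rho\|^2_{C^1}$. Let $a\to-\infty$
and apply Lemma \ref{l-flow}(c).
\end{proof}

Lemmas \ref{l-lower} and \ref{l-upper} prove Theorem \ref{t-main} for
$\alpha<\beta$.

\begin{remark}
\label{r-adjoint}
The path $w$ is optimal: since $V=S$ and
$V(\gamma)\le V(w_a)+I_{[a,0]}(w)$, the first inequality in
\eqref{cost} is an equality. Its equation can be read from
\eqref{critical}. Let $\mf p_{\varrho,D}=\partial_M\mf b_{\varrho,D}$,
$R=\Phi(F)$ and $j=\nabla v-2\sigma(v)\nabla R$. Then
\begin{equation*}
\nabla w_t-2\sigma(w_t)\nabla\Gamma_t=-j_{-t}\;, \qquad
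\mf p_{\varrho,D}(v,\Phi(v)-R)=-\mf p_{1-\varrho,D}(v,R)\;.
\end{equation*}
With $z=0$, \eqref{critical} is thus the weak form of
\begin{equation*}
\partial_tv=\nabla j\;, \quad
j(0)=-\mf p_{1-\alpha,A}(v(0),R(0))\;, \quad
j(1)=\mf p_{1-\beta,B}(v(1),R(1))\;,
\end{equation*}
which is the adjoint hydrodynamic equation of \cite{BEL2021}.
\end{remark}

\subsection{The equilibrium case}
\label{ss-eq}

Let $\alpha=\beta$, so that $\bar\rho=\alpha$. The functional
$S=\ms K(\cdot,\alpha)$ is non-negative, bounded, continuous in $L^2$
and convex, hence lower semicontinuous. Set $F(\gamma)=F_t=\alpha$ and
$v_t=\alpha+P_t(\gamma-\alpha)$, and define $w$, $\Gamma$ as in
\eqref{def-v}. Lemma \ref{l-max}, applied to $v$ and $1-v$, gives
$0<v_t<1$ for $t>0$. The limits stated in Lemma \ref{l-flow} follow
from (P1) and (P2).

It remains to check \eqref{expansion}. The identity \eqref{id-K} did
not require $\alpha<\beta$. With the notation of Proposition
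\ref{p-critical}, write $G^\epsilon=\alpha+\epsilon f+O(\epsilon^2)$.
At $\epsilon=0$, $m=(w-\alpha)/\sigma(\alpha)$ solves the backward heat
equation with homogeneous Robin conditions, so
$\<\partial_tm,f\>=\mc D(f,m)$. The last three terms of \eqref{id-K}
therefore add up to $\epsilon\,(d/dt)\<m,f\>+O(\epsilon^2)$, while
\begin{equation*}
\ms K(u^\epsilon,G^\epsilon)
= S(w)+\epsilon\<z,\Gamma\>-\epsilon\<m,f\>+O(\epsilon^2)\;.
\end{equation*}
This gives \eqref{expansion}. The proofs of Lemmas \ref{l-lower} and
\ref{l-upper} now apply without change, and Theorem \ref{t-main} is
proved.

\appendix

\section{The heat equation with Robin boundary conditions}

The self-adjoint operator associated to the form $\mc D$ on $\mc H^1$
is $-\Delta$, acting on the functions $f\in\mc H^2$ such that
$A\nabla f(0)=f(0)$ and $B\nabla f(1)=-f(1)$. It has an orthonormal
basis of trigonometric eigenfunctions $f_k$, with positive eigenvalues
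$\lambda_k$ of order $k^2$. Let
$P_tf=\sum_ke^{-\lambda_kt}\<f,f_k\>f_k$. The following standard
properties are read from this expansion.
\begin{itemize}
\item[(P1)] For $f\in L^2$, $P_tf$ is smooth on
$(0,\infty)\times[0,1]$ and solves the heat equation with the above
boundary conditions. It tends to $0$ in every $C^k$ as $t\to\infty$.
\item[(P2)] As $t\to0$, $P_tf\to f$ in $L^2$. If $f\in\mc H^1$, the
convergence holds in $\mc H^1$, hence uniformly.
\item[(P3)] If $f$ is in the domain of the operator, then
$\Delta P_tf=P_t\Delta f$. As $t\to0$, $P_tf\to f$ in $\mc H^2$, hence
in $C^1$.
\end{itemize}

\begin{lemma}
\label{l-max}
Let $z$ be a smooth solution on $(0,\infty)\times[0,1]$ to
$\partial_tz=\Delta z+c_1\nabla z+c_0z$, where $c_0$, $c_1$ are smooth
and bounded. Assume that $z_t$ converges in $L^2$ to a non-negative
function as $t\to0$, and that for some $k_0(t)$, $k_1(t)\ge0$ and all
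$t>0$,
\begin{equation*}
g_0(t):=k_0z_t(0)-\nabla z_t(0)\ge0\;, \qquad
g_1(t):=k_1z_t(1)+\nabla z_t(1)\ge0\;.
\end{equation*}
Then $z\ge0$. If $g_0(t)+g_1(t)>0$ for all $t>0$, then $z>0$ on
$(0,\infty)\times[0,1]$.
\end{lemma}

\begin{proof}
Let $y=\max\{-z,0\}$. Integrating by parts,
\begin{equation*}
\frac12\frac{d}{dt}\<y,y\> = -\<\nabla y,\nabla y\>
+ \<c_1\nabla y+c_0y,y\> - \sum_{i=0,1}\big\{k_iy(i)^2+g_iy(i)\big\}\;.
\end{equation*}
The right-hand side is at most $C\<y,y\>$, and $y_t\to0$ in $L^2$ as
$t\to0$. By Gronwall's inequality, $y=0$.

Assume that $g_0+g_1>0$. By the strong maximum principle
\cite[Chapter 3]{PW1984}, if the non-negative solution $z$ vanishes at
a point $(t,x)$ with $0<x<1$, then $z_t\equiv0$. This would give
$g_0(t)=g_1(t)=0$, so $z>0$ on $(0,\infty)\times(0,1)$. By Hopf's lemma
\cite[Chapter 3]{PW1984}, if such a solution vanishes at a boundary
point $(t,i)$, its inward derivative there is strictly positive. This
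would give $g_i(t)<0$, which is excluded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMNS2017} R. Baldasso, O. Menezes, A. Neumann, R. R. Souza:
Exclusion process with slow boundary. J. Stat. Phys. {\bf 167},
1112--1142 (2017).

\bibitem{BDGJL2002} L. Bertini, A. De Sole, D. Gabrielli,
G. Jona-Lasinio, C. Landim: Macroscopic fluctuation theory for
stationary non-equilibrium states. J. Stat. Phys. {\bf 107}, 635--675
(2002).

\bibitem{BDGJL2003} L. Bertini, A. De Sole, D. Gabrielli,
G. Jona-Lasinio, C. Landim: Large deviations for the boundary driven
symmetric simple exclusion process. Math. Phys. Anal. Geom. {\bf 6},
231--267 (2003).

\bibitem{BEL2021} A. Bouley, C. Erignoux, C. Landim: Steady state large
deviations for one-dimensional, symmetric exclusion processes in weak
contact with reservoirs. arXiv:2107.06606 (2021).

\bibitem{BL1976} H. J. Brascamp, E. H. Lieb: On extensions of the
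Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including
inequalities for log concave functions, and with an application to the
diffusion equation. J. Funct. Anal. {\bf 22}, 366--389 (1976).

\bibitem{DHS2021} B. Derrida, O. Hirschberg, T. Sadhu: Large deviations
in the symmetric simple exclusion process with slow boundaries.
J. Stat. Phys. {\bf 182}, 15 (2021).

\bibitem{DLS2002} B. Derrida, J. L. Lebowitz, E. R. Speer: Large
deviation of the density profile in the steady state of the open
symmetric simple exclusion process. J. Stat. Phys. {\bf 107}, 599--634
(2002).

\bibitem{FGLN2022} T. Franco, P. Gon\c{c}alves, C. Landim, A. Neumann:
Dynamical large deviations for the boundary driven symmetric exclusion
process with Robin boundary conditions. ALEA Lat. Am. J. Probab. Math.
Stat. {\bf 19}, 1497--1546 (2022).

\bibitem{M1966} O. L. Mangasarian: Sufficient conditions for the
optimal control of nonlinear systems. SIAM J. Control {\bf 4}, 139--152
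(1966).

\bibitem{PW1984} M. H. Protter, H. F. Weinberger: {\it Maximum
principles in differential equations}. Springer, New York, 1984.

\bibitem{R1970} R. T. Rockafellar: Generalized Hamiltonian equations
for convex problems of Lagrange. Pacific J. Math. {\bf 33}, 411--427
(1970).

\bibitem{SS2024} S. Saha, T. Sadhu: Large deviations in the symmetric
simple exclusion process with slow boundaries: a hydrodynamic
perspective. SciPost Phys. {\bf 17}, 033 (2024).

\bibitem{TKL2007} J. Tailleur, J. Kurchan, V. Lecomte: Mapping
nonequilibrium onto equilibrium: the macroscopic fluctuations of simple
transport models. Phys. Rev. Lett. {\bf 99}, 150602 (2007).

\end{thebibliography}

\end{document}
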